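\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Eff}{\operatorname{Eff}}

\begin{document}

\title{Sharp efficiency guarantees for multiple objective\\ optimal regression designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Efficiency-constrained and maximin designs aim to serve several objectives with one experiment. We determine how much efficiency can be guaranteed for all the objectives at once, whatever the design space. Every regression model with $q$ parameters has a design whose efficiency is at least $1/T_q$ under all of Kiefer's criteria from $D$- to $E$-optimality, where $T_q=\sum_{i\le q}(i-1)^{i-1}/i^i\sim e^{-1}\log q$. This constant is the best possible for every $q$, and it is achieved by maximizing one explicit concave criterion. We also find the exact constant for Kiefer's entire family. For any finite list of candidate models, or of parameter subsystems, we give a necessary and sufficient condition for prescribed $D$-efficiencies to be attainable on every design space.
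\end{abstract}

\section{Introduction}

Let an experiment yield responses
\begin{equation}\label{model}
y_i=f(x_i,\theta)+\epsilon_i,\qquad i=1,\dots,n,
\end{equation}
at points $x_i$ of a design space $S$, where $\theta\in\R^q$ is unknown and the errors are uncorrelated with equal variances. The best choice of points depends on the optimality criterion, on the parameters of interest, and on the form of $f$. An experimenter is seldom sure of all three.

Multi-objective designs address this uncertainty. An \emph{efficiency-constrained} design must reach a stated efficiency for each of several objectives, and a \emph{maximin} design makes the smallest efficiency as large as possible. Both can be computed by convex optimization (Wong and Zhou, 2023). Gao, Ye, Zeng and Zhou (2023) characterize the solutions on a discrete design space, building on work such as Cook and Wong (1994), and use linear programming to verify them. Their theorem on constrained designs assumes that the constraints can be met, and one of their examples shows that this can fail. A more basic question therefore remains: \emph{which efficiencies can always be had at the same time?}

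Kiefer (1975) studied how the performance of a design changes with the criterion, and Atwood (1969) gave early efficiency bounds. Harman (2004) reduced the smallest efficiency of a design over all orthogonally invariant criteria to a minimum over $q$ criteria; see also Bu\v{s}ov\'a (2008). Designs for a class of models go back to L\"auter (1974), and explicit solutions are known for polynomial regression on an interval (Dette and Studden, 1995; Dette and Franke, 2001). Two general guarantees are standard. Averaging the optimal designs for $K$ objectives gives efficiency $1/K$ for each of them. By the theorem of Kiefer and Wolfowitz (1960), a $D$-optimal design has efficiency $1/q$ under every criterion. We know of no better guarantee for Kiefer's family that holds for all models. For the related problem of optimizing many welfare functions of a vector, Goel and Meyerson (2006) and Kim et al.\ (2025) give logarithmic bounds that depend on the range of the utilities.

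In this paper, we answer the question exactly in two main settings. Put
\begin{equation}\label{tdef}
t_i=\frac{(i-1)^{i-1}}{i^{\,i}},\qquad T_q=t_1+\dots+t_q=1+\frac14+\frac4{27}+\dots,
\end{equation}
with $0^0=1$ and $T_0=0$, and let $\lambda_1(M)\le\dots\le\lambda_q(M)$ be the eigenvalues of an information matrix $M$.
\begin{itemize}
\item \emph{Uncertain criterion.} A design that maximizes $\sum_i t_i\log\lambda_i(M)$ has efficiency at least $1/T_q$ under every Kiefer criterion $\phi_p$ with $-\infty\le p\le0$. These include the $D$-, $A$- and $E$-criteria. The guarantee exceeds $1/2$ for $q\le15$, it is asymptotic to $e/\log q$, and it cannot be improved for any $q$. For the entire range $-\infty\le p\le1$, the exact constant is $1/(T_{\lceil q/2\rceil}+T_{\lfloor q/2\rfloor})$.
\item \emph{Uncertain model or parameters of interest.} Given $D$-efficiencies are attainable on every design space if and only if a weighted chain of subspaces certifies them. For subset models, the best common efficiency is $e^{-C}$, where $C$ is the Shannon capacity of a channel determined by the subsets.
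\end{itemize}
Both answers use a general reduction: for any family of criteria, the least favourable design spaces are ellipsoids, and the family has the same guarantees as its polar family.

Several ingredients come from elsewhere. Polar criteria and covering ellipsoids are the tools of the duality theory of Pukelsheim (1980). The $t_i$ are essentially the weights in P\'olya's (1926) proof of Carleman's inequality. Chains of subspaces arise as dual certificates for scaling problems in Hirai and Sakabe (2024) and Hirai (2025), and our Theorem~\ref{th:flag} is in the spirit of their duality theorems. Its proof uses a limiting argument with minors of the kind found in Bennett, Carbery, Christ and Tao (2008).

Section 2 sets out the criteria. Section 3 treats efficiency constraints, and Section 4 treats maximin designs for Kiefer's family. Applications are in Section 5 and concluding remarks in Section 6. All theorems are proved in the Appendix.

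\section{Single-objective optimal designs}

Let $S$ be compact, either discrete or continuous. Write $z(x)$ for the gradient of $f(x,\theta)$ in $\theta$, evaluated at a nominal value if \eqref{model} is nonlinear. We assume that $z$ is continuous and that its values span $\R^q$. A design is a probability measure $\xi$ on $S$, with information matrix $M(\xi)=\int zz^T d\xi$.

Only the set of available information matrices will matter. We call any compact convex set $\cM$ of positive semidefinite $q\times q$ matrices a \emph{design problem} if it contains a positive definite matrix. This also covers multiple responses, prior information and linear budget constraints. A design problem is \emph{finite} if it is the convex hull of finitely many matrices $zz^T$, as happens for \eqref{model} when $S$ is finite.

\subsection{Optimality criteria}

A criterion is an \emph{information function}: a nonzero, nonnegative, concave, positively homogeneous and upper semicontinuous function $\phi$ on the positive semidefinite matrices. It is increasing in the Loewner order and positive on positive definite matrices. The efficiency of $M\in\cM$ is
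\[
\Eff_\phi(M)=\phi(M)\Big/\max_{M'\in\cM}\phi(M').
\]
Kiefer's (1974) criteria are
\[
\phi_p(M)=\Big(\frac1q\sum_{i=1}^q\lambda_i(M)^p\Big)^{1/p},\qquad -\infty\le p\le1,
\]
with $\phi_0=\det^{1/q}$, $\phi_{-\infty}=\lambda_1$, and $\phi_p(M)=0$ if $p\le0$ and $M$ is singular. The values $p=0,-1,-\infty$ give $D$-, $A$- and $E$-optimality. We write $\Eff_p$ for $\Eff_{\phi_p}$.

\subsection{Polar criteria}

The polar of $\phi$ is $\phi^\infty(Y)=\inf_{M\succ0}\tr(YM)/\phi(M)$, for $Y\succeq0$. We use the following facts from Chapters 5 and 6 of Pukelsheim (1993).

\begin{lemma}\label{lem:polar}
The polar is an information function, $(\phi^\infty)^\infty=\phi$, and $\phi(M)\phi^\infty(Y)\le\tr(YM)$ for all $M,Y\succeq0$. Moreover $\phi_p^\infty=q\,\phi_{p^*}$, where $p^*=p/(p-1)$, $1^*=-\infty$ and $(-\infty)^*=1$.
\end{lemma}

For $Y\succ0$, let $\cE(Y)=\{M\succeq0:\tr(YM)\le1\}$. This is the design problem in which $z$ ranges over the ellipsoid $\{z:z^TYz\le1\}$. By the definition of the polar and Lemma~\ref{lem:polar},
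\begin{equation}\label{ellopt}
\max_{M\in\cE(Y)}\phi(M)=\sup_{M\in\cE(Y),\,M\succ0}\phi(M)=1/\phi^\infty(Y).
\end{equation}

\section{Efficiency-constrained optimal designs}

Consider criteria $\varphi_k$ and targets $m_k\in(0,1]$, indexed by a finite or infinite set. The constraints
\begin{equation}\label{constraints}
\Eff_{\varphi_k}(M)\ge m_k\quad\text{for all }k
\end{equation}
are \emph{universally feasible} if every design problem contains a matrix $M$ that satisfies them. In that case, any strictly smaller targets satisfy the strict feasibility assumption of Gao et al.\ (2023), on every design space.

\subsection{Necessary and sufficient conditions for feasibility}

\begin{theorem}\label{th:ell}
The following are equivalent.
\begin{enumerate}
\item The constraints \eqref{constraints} are universally feasible.
\item They are feasible in every finite design problem.
\item For every $Y\succ0$ there is $M\succeq0$ with $\tr(YM)\le1$ and $\varphi_k(M)\varphi_k^\infty(Y)\ge m_k$ for all $k$.
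\item For every $M\succ0$ there is $Y\succeq0$ with $\tr(YM)\le1$ and $\varphi_k(M)\varphi_k^\infty(Y)\ge m_k$ for all $k$.
\end{enumerate}
In particular, the families $(\varphi_k)$ and $(\varphi_k^\infty)$ have the same universally feasible targets.
\end{theorem}

By \eqref{ellopt}, Condition 3 is feasibility on every ellipsoid. Condition 2 shows that the impossibility results below already hold for the model \eqref{model} on finite design spaces.

\subsection{Several models or several parameter subsystems}

Suppose that there are $K$ candidate models, with regression vectors $z_k(x)\in\R^{q_k}$. Let the entries of $z(x)\in\R^q$ form a basis for the span of all their entries. Then $z_k=B_k^Tz$ for a $q\times q_k$ matrix $B_k$ of rank $q_k$. The column spaces $V_k$ of these matrices together span $\R^q$, and they record only the linear relations among the regressors. Define
\begin{equation}\label{DD}
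\varphi_k(M)=\det(B_k^TMB_k)^{1/q_k},\qquad \psi_k(M)=\det(B_k^TM^{-1}B_k)^{-1/q_k},
\end{equation}
where $\psi_k$ is extended to singular matrices by upper semicontinuity. Here $\varphi_k$ is the $D$-criterion of model $k$, and $\psi_k$ is the $D$-criterion for estimating $B_k^T\theta$ in the full model. The latter includes $D_s$- and $c$-optimality.

A \emph{flag} is a chain of subspaces $\{0\}=F_0\subset F_1\subset\dots\subset F_q=\R^q$ with $\dim F_i=i$. It assigns to each $V_k$ the set
\[
J_k=\{i:V_k\cap F_i\ne V_k\cap F_{i-1}\},
\]
which has $q_k$ elements.

\begin{theorem}\label{th:flag}
For the criteria \eqref{DD}, the following are equivalent.
\begin{enumerate}
\item The constraints $\Eff_{\varphi_k}\ge m_k$, $k=1,\dots,K$, are universally feasible.
\item The constraints $\Eff_{\psi_k}\ge m_k$, $k=1,\dots,K$, are universally feasible.
\item There are a flag and weights $w_1\ge\dots\ge w_q>0$ with sum one such that
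\begin{equation}\label{flagcond}
q_k\Big(\prod_{i\in J_k}w_i\Big)^{1/q_k}\ge m_k,\qquad k=1,\dots,K.
\end{equation}
\end{enumerate}
Suppose that Condition 3 holds. Let the columns of $C_j$ be a basis of $F_j$, and put $w_{q+1}=0$. Then in every design problem, every maximizer of
\begin{equation}\label{compound}
\sum_{j=1}^q(w_j-w_{j+1})\log\det(C_j^TMC_j)
\end{equation}
satisfies the constraints in Condition 1.
\end{theorem}

Thus anything that can be guaranteed for an arbitrary list of models is delivered by a compound $D$-optimal design for \emph{nested} models. Its weights can be chosen without knowing the design space. In three common cases the condition becomes explicit.

\begin{corollary}\label{cor}
\begin{enumerate}
\item \emph{(Subset models.)} Suppose that $V_k$ is spanned by the coordinate vectors with indices in $A_k$. The targets are universally feasible if and only if some probability vector $w$ satisfies $q_k(\prod_{i\in A_k}w_i)^{1/q_k}\ge m_k$ for all $k$. The largest common target is $e^{-C}$, where
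\[
C=\min_w\max_k\ \frac1{q_k}\sum_{i\in A_k}\log\frac1{q_kw_i}.
\]
\item \emph{(Nested models.)} Suppose that $V_1\subset\dots\subset V_K$, with $0=q_0<q_1<\dots<q_K=q$. The largest common target is
\[
\Big\{\sum_{k=1}^K(q_k-q_{k-1})\tau_k\Big\}^{-1},\qquad \tau_k=\big(q_{k-1}^{\,q_{k-1}}/q_k^{\,q_k}\big)^{1/(q_k-q_{k-1})}.
\]
It is at least $1/T_q$, with equality if $q_k=k$ for all $k$.
\item \emph{($c$-criteria.)} Suppose that each $B_k$ is a vector $c_k$. The targets are universally feasible if and only if $\sum_{k\in A}m_k\le1$ whenever $(c_k)_{k\in A}$ is linearly independent.
\end{enumerate}
\end{corollary}

The number $C$ is the Shannon capacity, in nats, of the channel that maps $k$ to a uniformly chosen element of $A_k$ (Cover and Thomas, 2006, Section 13.1).

\section{Maximin optimal designs}

We now fix one model and ask for a design that is efficient under a whole range of Kiefer's criteria. No $\phi_p$-optimal design with $p\le0$ improves on the guarantee $1/q$. To see this, compare $q$ treatment means, one of which is observed with far greater variance than the rest. As the variance ratio grows, the $E$-efficiency of the $D$-optimal design tends to $1/q$. For each $p<0$, the $D$-efficiency of the $\phi_p$-optimal design tends to zero.

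\subsection{Convex optimization problem}

The weights \eqref{tdef} satisfy
\begin{equation}\label{tprop}
t_1>t_2>\dots>0,\qquad t_1t_2\cdots t_k=k^{-k},\qquad T_q=e^{-1}\log q+O(1).
\end{equation}
The first property holds because $x\log x$ is strictly convex, and the last because $t_i=1/(ei)+O(i^{-2})$. Define
\[
\Psi(M)=\sum_{i=1}^qt_i\log\lambda_i(M),
\]
with $\Psi(M)=-\infty$ for singular $M$. This criterion is concave, as shown in Appendix~\ref{app:psi}. Maximizing it amounts to solving
\begin{equation}\label{cvx}
\max_{M\in\cM,\ x>0}\ \sum_{i=1}^qt_i\log x_i\quad\text{subject to}\quad\sum_{i\le k}x_i\le\sum_{i\le k}\lambda_i(M),\quad k=1,\dots,q.
\end{equation}
The sum of the $k$ smallest eigenvalues is concave and semidefinite representable. On a discrete design space, \eqref{cvx} can therefore be passed to a standard solver such as \verb+CVX+. The single-objective optimal designs are not needed.

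\subsection{Necessary and sufficient conditions for optimality}

\begin{theorem}\label{th:psi}
In every design problem $\Psi$ attains its maximum. A positive definite $M^*\in\cM$ is a maximizer if and only if
\begin{equation}\label{equiv}
\sum_{i=1}^qt_i\,\frac{\lambda_i(M)}{\lambda_i(M^*)}\le T_q\qquad\text{for all }M\in\cM.
\end{equation}
Every maximizer satisfies
\begin{equation}\label{logmaj}
\prod_{i\le k}\lambda_i(M^*)\ \ge\ \prod_{i\le k}\frac{\lambda_i(M)}{T_q}\qquad\text{for all }M\in\cM\text{ and }k=1,\dots,q,
\end{equation}
and hence $\Eff_p(M^*)\ge1/T_q$ for all $p\in[-\infty,0]$.
\end{theorem}

Condition \eqref{equiv} is a ranked analogue of proportional fairness (Kelly, 1997). By Lemma~\ref{lem:abel} in the Appendix, \eqref{logmaj} also gives the guarantee $1/T_q$ for the sum of the $k$ largest eigenvalues of the covariance matrix. It therefore holds for every unitarily invariant norm of that matrix.

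The proof supplies a numerical certificate. Let $A=M(\xi)\succ0$ have orthonormal eigenvectors $u_1,\dots,u_q$, ordered as the eigenvalues are. Then
\begin{equation}\label{cert}
\inf_{p\le0}\Eff_p(A)\ \ge\ \Big\{\max_{x\in S}\sum_{i=1}^qt_i\frac{(u_i^Tz(x))^2}{\lambda_i(A)}\Big\}^{-1}.
\end{equation}
One sensitivity function thus bounds a continuum of efficiencies.

\subsection{The worst-case maximin efficiency}

For $I\subseteq[-\infty,1]$, let
\[
m_q(I)=\inf_{\cM}\ \max_{M\in\cM}\ \inf_{p\in I}\ \Eff_p(M),
\]
where the outer infimum is over design problems with $q$ parameters. By Theorem~\ref{th:ell}, restricting it to finite problems does not change its value.

\begin{theorem}\label{th:sharp}
Let $q\ge2$, and let $I\subseteq[-\infty,1]$ be a closed interval with more than one point.
\begin{enumerate}
\item If $0$ is an endpoint of $I$, then $m_q(I)=1/T_q$.
\item If $0$ is an interior point of $I$, then $m_q(I)=1/(T_{\lceil q/2\rceil}+T_{\lfloor q/2\rfloor})$.
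\item If $0\notin I$, then $m_q(I)\sqrt{\log q}$ lies between two positive constants that depend only on $I$. For $I\subseteq[-\infty,-\delta]$ with $\delta>0$,
\[
m_q(I)\ \ge\ \Big\{1+\tfrac12\sqrt{\log q\,\log(1+1/\delta)}\Big\}^{-1}.
\]
\end{enumerate}
\end{theorem}

Part 1 says that the $\Psi$-optimal design has the same worst-case performance as the maximin design itself. Table~\ref{tab} gives some values.

\begin{table}[h]
\centering
\caption{\label{tab}Exact worst-case maximin efficiencies and the classical guarantee, rounded down.}
\medskip
\begin{tabular}{l|ccccccc}
$q$ & 2 & 3 & 4 & 5 & 10 & 20 & 100\\ \hline
$m_q([-\infty,0])$ & 0.800 & 0.715 & 0.665 & 0.630 & 0.543 & 0.477 & 0.372\\
$m_q([-\infty,1])$ & 0.500 & 0.444 & 0.400 & 0.377 & 0.315 & 0.271 & 0.205\\
$1/q$ & 0.500 & 0.333 & 0.250 & 0.200 & 0.100 & 0.050 & 0.010
\end{tabular}
\end{table}

\section{Applications}

The guarantees below come from evaluating the formulas above, without any numerical optimization over designs.

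\medskip\noindent\textbf{Application 1.} Gao et al.\ (2023) study the compartment model $\theta_1e^{-\theta_2x}+\theta_3e^{-\theta_4x}$. Their first criterion is the $A$-criterion for the parameters divided by their nominal values, and their second is the $D$-criterion. In this scaling, the $\Psi$-optimal design is at least $66.5\%$ efficient for both, and also for every other $\phi_p$ with $p\le0$. This holds for any sampling window and any nominal values at which the model is estimable.

\medskip\noindent\textbf{Application 2.} The same authors consider four dose-response models with $2$, $3$, $3$ and $4$ parameters. The models share an intercept, so there are nine regressors in all, which we assume to be linearly independent on $S$. Give weight $0.35$ to the intercept and $0.117$ to the linear term. Give $0.083$ to each of the four other Emax regressors, and $0.067$ to each of the three other logistic regressors. Then \eqref{flagcond} holds with $m_k=0.40$ for all $k$. The design maximizing \eqref{compound} is therefore at least $40\%$ $D$-efficient in all four models, for every such dose range and every such parameter guess. Averaging the four optimal designs guarantees only $25\%$.

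\medskip\noindent\textbf{Application 3.} Consider response surface models in two factors, on a compact region of any shape with nonempty interior. The models of orders one, two and three have $3$, $6$ and $10$ parameters. By Corollary~\ref{cor}, one design is $80\%$ $D$-efficient for the first two orders, and one design is $69.6\%$ $D$-efficient for all three.

\section{Conclusion}

We have found the exact efficiencies that can be guaranteed across Kiefer's criteria, across candidate models, and across parameter subsystems. The extremal examples in Theorem~\ref{th:sharp} have widely separated variances, so a particular problem will often allow more.

The guarantees extend to exact designs on a finite design space. If $n$ is at least a fixed multiple of $q/\varepsilon^2$, any approximate design with information matrix $M$ can be rounded to an $n$-point design whose normalized information matrix is at least $(1-\varepsilon)M$ (Allen-Zhu, Li, Singh and Wang, 2021). This costs a factor of at most $1-\varepsilon$ under all criteria at once.

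Taking $\cM$ to consist of diagonal matrices gives a statement about fair allocation. Every compact convex set of nonnegative utility vectors for $q$ agents, containing a positive vector, has a point that is within the factor $T_q$ of optimal for all power means with $p\le0$. This factor does not depend on the range of the utilities, and it is sharp.

Two questions remain. We have not determined the constant in Part 3 of Theorem~\ref{th:sharp}. Also, Theorem~\ref{th:flag} does not cover a list that mixes criteria of the two types in \eqref{DD}, although Theorem~\ref{th:ell} does.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Allen-Zhu, Z., Li, Y., Singh, A. and Wang, Y. (2021). Near-optimal discrete optimization for experimental design: a regret minimization approach. \emph{Math. Program.} 186, 439--478.

Atwood, C. L. (1969). Optimal and efficient designs of experiments. \emph{Ann. Math. Statist.} 40, 1570--1602.

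Bennett, J., Carbery, A., Christ, M. and Tao, T. (2008). The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.} 17, 1343--1415.

Bu\v{s}ov\'a, L. (2008). Computing the minimal efficiency of designs by a differentiable approximation of $\Phi_{E_k}$-optimality criteria. \emph{Acta Math. Univ. Comenianae} 77, 155--166.

Cook, R. D. and Wong, W. K. (1994). On the equivalence of constrained and compound optimal designs. \emph{J. Amer. Statist. Assoc.} 89, 687--692.

Cover, T. M. and Thomas, J. A. (2006). \emph{Elements of Information Theory}, 2nd ed. Wiley.

Dette, H. and Franke, T. (2001). Robust designs for polynomial regression by maximizing a minimum of $D$- and $D_1$-efficiencies. \emph{Ann. Statist.} 29, 1024--1049.

Dette, H. and Studden, W. J. (1995). Optimal designs for polynomial regression when the degree is not known. \emph{Statist. Sinica} 5, 459--473.

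Gao, L. L., Ye, J. J., Zeng, S. and Zhou, J. (2023). Necessary and sufficient conditions for multiple objective optimal regression designs. arXiv:2303.04746.

Goel, A. and Meyerson, A. (2006). Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica} 44, 301--323.

Harman, R. (2004). Minimal efficiency of designs under the class of orthogonally invariant information criteria. \emph{Metrika} 60, 137--153.

Hirai, H. (2025). Generalized gradient flows in Hadamard manifolds and convex optimization on entanglement polytopes. arXiv:2511.12064.

Hirai, H. and Sakabe, K. (2024). Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems. arXiv:2404.09746.

Kelly, F. (1997). Charging and rate control for elastic traffic. \emph{European Trans. Telecommun.} 8, 33--37.

Kiefer, J. (1974). General equivalence theory for optimum designs (approximate theory). \emph{Ann. Statist.} 2, 849--879.

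Kiefer, J. (1975). Optimal design: variation in structure and performance under change of criterion. \emph{Biometrika} 62, 277--288.

Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 363--366.

Kim, C. W., Moondra, J., Verma, S., Pollack, M., Kong, L., Tambe, M. and Gupta, S. (2025). Navigating the social welfare frontier: portfolios for multi-objective reinforcement learning. arXiv:2502.09724.

L\"auter, E. (1974). Experimental design in a class of models. \emph{Math. Operationsforsch. Statist.} 5, 379--398.

Marshall, A. W., Olkin, I. and Arnold, B. C. (2011). \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer.

P\'olya, G. (1926). Proof of an inequality. \emph{Proc. London Math. Soc.} (2) 24, lvii.

Pukelsheim, F. (1980). On linear regression designs which maximize information. \emph{J. Statist. Plann. Inference} 4, 339--364.

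Pukelsheim, F. (1993). \emph{Optimal Design of Experiments}. Wiley.

Shtarkov, Y. M. (1987). Universal sequential coding of single messages. \emph{Probl. Inf. Transm.} 23, 175--186.

Wong, W. K. and Zhou, J. (2023). Using CVX to construct optimal designs for biomedical studies with multiple objectives. \emph{J. Comput. Graph. Statist.} 32, 744--753.
\par}

\appendix
\section*{Appendix}

\section{General matrix inequalities}

We use two classical facts (Marshall, Olkin and Arnold, 2011, Section 9.H). First, if $Y,M\succeq0$ and $Y$ has eigenvalues $y_1\ge\dots\ge y_q$, then
\begin{equation}\label{trace}
\tr(YM)\ge\sum_{i=1}^qy_i\lambda_i(M).
\end{equation}
Second, singular values $\sigma_1\ge\dots\ge\sigma_q$ satisfy Horn's inequality,
\begin{equation}\label{horn}
\prod_{i\le k}\sigma_i(G_1\cdots G_n)\le\prod_{i\le k}\prod_{l=1}^n\sigma_i(G_l),\qquad k=1,\dots,q.
\end{equation}
The next two lemmas are also standard.

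\begin{lemma}\label{lem:abel}
Let $a_1\ge\dots\ge a_r>0$ and $b_1,\dots,b_r>0$. If $\prod_{i\le k}a_i\le\prod_{i\le k}b_i$ for every $k\le r$, then $\sum_ia_i\le\sum_ib_i$.
\end{lemma}

\begin{proof}
We have $b_i-a_i\ge a_i\log(b_i/a_i)$. With $a_{r+1}=0$, summation by parts gives
\[
\sum_i(b_i-a_i)\ge\sum_k(a_k-a_{k+1})\sum_{i\le k}\log(b_i/a_i)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:kiefer}
Let $A,M\succ0$. If $\prod_{i\le k}\lambda_i(M)\le\prod_{i\le k}\lambda_i(A)$ for all $k$, then $\phi_p(M)\le\phi_p(A)$ for $p\in[-\infty,0]$. If the corresponding inequalities hold for the products of the $k$ largest eigenvalues, then $\phi_p(M)\le\phi_p(A)$ for $p\in(0,1]$.
\end{lemma}

\begin{proof}
The cases $p=-\infty$ and $p=0$ are $k=1$ and $k=q$. For $-\infty<p<0$, apply Lemma~\ref{lem:abel} with $a_i=\lambda_i(A)^p$ and $b_i=\lambda_i(M)^p$. For $p>0$, apply it with $a_i=\lambda_{q+1-i}(M)^p$ and $b_i=\lambda_{q+1-i}(A)^p$.
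\end{proof}

\section{Proof of Theorem \ref{th:ell}}

Clearly Condition 1 implies Condition 2.

\medskip\noindent\emph{Condition 2 implies Condition 3.} Choose increasing finite sets that span $\R^q$ and whose union is dense in $\{z:z^TYz\le1\}$. The resulting design problems $\cM_n$ increase, and their union is dense in $\cE(Y)$. Each $\varphi_k$ is continuous on the positive definite matrices. Hence \eqref{ellopt} gives $\max_{\cM_n}\varphi_k\to1/\varphi_k^\infty(Y)$. Take $M_n\in\cM_n$ satisfying \eqref{constraints} in $\cM_n$. By upper semicontinuity, any limit point $M$ satisfies Condition 3.

\medskip\noindent\emph{Condition 3 implies Condition 1.} Fix $\cM$, put $v_k=\max_\cM\varphi_k$, and let
\[
\mathcal A=\{M\succeq0:\varphi_k(M)\ge m_kv_k\text{ for all }k\}.
\]
This set is closed and convex, and it is stable under adding positive semidefinite matrices. Let $Y\succ0$ be scaled so that $\max_{\cM}\tr(YM)=1$. Then $\cM\subseteq\cE(Y)$, so $v_k\le1/\varphi_k^\infty(Y)$. Condition 3 gives $M\in\mathcal A$ with $\tr(YM)\le1$. Thus $\mathcal A$ is nonempty, and
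\begin{equation}\label{nosep}
\inf_{M\in\mathcal A}\tr(YM)\le\max_{M\in\cM}\tr(YM)\qquad\text{for all }Y\succ0.
\end{equation}
If $\mathcal A$ and the compact set $\cM$ were disjoint, some symmetric $Y$ would satisfy the opposite strict inequality. The stability of $\mathcal A$ forces $Y\succeq0$. The strict inequality then persists for $Y+\varepsilon I$ with small $\varepsilon>0$, contradicting \eqref{nosep}.

\medskip\noindent\emph{Condition 3 implies Condition 4.} Fix $M_0\succ0$ and put $a_k(Y)=\varphi_k(M_0)\varphi_k^\infty(Y)/m_k$. We need $Y\in\cE(M_0)$ with $a_k(Y)\ge1$ for all $k$. The set $\cE(M_0)$ is compact and each $a_k$ is upper semicontinuous, so it suffices to treat finitely many $k$.

Suppose that there is no such $Y$. The set of vectors dominated by $(a_k(Y))_k$ for some $Y\in\cE(M_0)$ is closed and convex, and it omits $(1,\dots,1)$. Separation gives a probability vector $\eta$ and $\rho<1$ with
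\[
\sum_k\eta_ka_k(Y)\le\rho\qquad\text{for all }Y\in\cE(M_0).
\]
By homogeneity, a normalized supergradient of $\varphi_k$ at $M_0$ is a matrix $Y_k\succeq0$ with $\tr(Y_kM_0)=1$ and $\varphi_k(M)\le\varphi_k(M_0)\tr(Y_kM)$ for all $M\succeq0$. For $0<\varepsilon<1-\rho$, put
\[
Y=(1-\varepsilon)\sum_k\eta_kY_k+\frac{\varepsilon}{q}M_0^{-1}.
\]
Then $Y\succ0$ and $Y\in\cE(M_0)$. Let $M$ be the matrix that Condition 3 provides for $Y$. It satisfies $\tr(Y_kM)\,a_k(Y)\ge1$ for every $k$. The Cauchy--Schwarz inequality now gives
\[
1\le\Big(\sum_k\eta_k\tr(Y_kM)\Big)\Big(\sum_k\eta_ka_k(Y)\Big)\le\frac{\rho}{1-\varepsilon}<1,
\]
a contradiction.

\medskip\noindent\emph{Condition 4 implies Condition 3.} Since $(\varphi_k^\infty)^\infty=\varphi_k$, passing to the polar family exchanges Conditions 3 and 4. So this follows from the previous implication. The last assertion of the theorem follows in the same way.\qed

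\section{Proof of Theorem \ref{th:flag}}

We first compute the polar of $\varphi_k$. Let $Y\succ0$, $C=Y^{-1/2}B_k$ and $N=Y^{1/2}MY^{1/2}$. Applying the arithmetic--geometric mean inequality to the compression of $N$ to the column space of $C$ gives
\[
\det(B_k^TMB_k)=\det(C^TNC)\le\det(C^TC)\,(\tr N/q_k)^{q_k}.
\]
Equality holds when $N$ is a multiple of the projection onto that space. By \eqref{ellopt},
\begin{equation}\label{polarD}
\varphi_k^\infty(Y)=q_k\psi_k(Y)=q_k/\varphi_k(Y^{-1}).
\end{equation}
Conditions 1 and 2 are therefore equivalent, by Theorem~\ref{th:ell}.

\medskip\noindent\emph{Condition 3 implies Condition 1.} The criterion \eqref{compound} attains its maximum on $\cM$. Any maximizer $M^*$ is positive definite, because $w_q>0$. By the Gram--Schmidt process, choose $f_1,\dots,f_q$ that are orthonormal for the inner product $u^TM^*v$ and satisfy $F_j=\operatorname{span}(f_1,\dots,f_j)$. Taking $C_j=(f_1,\dots,f_j)$ changes \eqref{compound} only by a constant. Its derivative at $M^*$ in the direction of $M\in\cM$ is then
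\[
\sum_j(w_j-w_{j+1})\Big(\sum_{i\le j}f_i^TMf_i-j\Big)=\sum_iw_if_i^TMf_i-1,
\]
and this is at most zero. So $\cM\subseteq\cE(Y)$ for $Y=\sum_iw_if_if_i^T$. Note that
\[
b^TY^{-1}b=\sum_ic_i^2/w_i\qquad\text{when }b=\sum_ic_if_i.
\]

Fix $k$ and write $J_k=\{i_1<\dots<i_{q_k}\}$. Efficiencies do not depend on the basis of $V_k$. We may thus take the columns $b_l$ of $B_k$ to be orthonormal for the same inner product, with $b_l\in F_{i_l}$. Then $\varphi_k(M^*)=1$. Also $b_l^TY^{-1}b_l\le1/w_{i_l}$, because the weights are nonincreasing. By \eqref{ellopt}, \eqref{polarD} and Hadamard's inequality,
\[
\max_\cM\varphi_k\le\frac{\det(B_k^TY^{-1}B_k)^{1/q_k}}{q_k}\le\frac1{q_k}\Big(\prod_{i\in J_k}w_i\Big)^{-1/q_k}\le\frac1{m_k}.
\]
This proves Condition 1 and the last assertion of the theorem.

\medskip\noindent\emph{Condition 1 implies Condition 3.} We iterate Condition 4 of Theorem~\ref{th:ell} and obtain the flag as a limit. Start from $N_0=I$. Given $N_n\succ0$, choose $Y\succeq0$ with $\tr(YN_n)\le1$ and $\varphi_k(N_n)\varphi_k^\infty(Y)\ge m_k$ for all $k$.

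This $Y$ is positive definite. Otherwise $Yv=0$ for some $v\ne0$. Since the $V_k$ span $\R^q$, we have $B_k^Tv\ne0$ for some $k$. As $c\to\infty$, $\varphi_k(I+cvv^T)\to\infty$ while $\tr\{Y(I+cvv^T)\}$ stays fixed. This gives $\varphi_k^\infty(Y)=0$, a contradiction.

Put $N_{n+1}=Y^{-1}$. By \eqref{polarD} and induction,
\begin{equation}\label{growth}
\tr(N_{n}N_{n+1}^{-1})\le1,\qquad \varphi_k(N_n)\le(q_k/m_k)^n\varphi_k(I).
\end{equation}
Define $w_i^{(n)}=\lambda_i(N_n)^{-1/n}$, which is nonincreasing in $i$, and $G_l=N_{l-1}^{1/2}N_l^{-1/2}$. Then $G_1\cdots G_n=N_n^{-1/2}$, and $\sum_i\sigma_i(G_l)^2\le1$ by \eqref{growth}. Raise \eqref{horn} to the power $2/n$, and apply Lemma~\ref{lem:abel} and the arithmetic--geometric mean inequality. This gives
\[
\sum_iw_i^{(n)}\le\sum_i\prod_{l=1}^n\sigma_i(G_l)^{2/n}\le\frac1n\sum_{l=1}^n\sum_i\sigma_i(G_l)^2\le1.
\]

Let $U_n$ be an orthogonal matrix whose $i$th column is an eigenvector for $\lambda_i(N_n)$. Along a subsequence, $U_n\to U$ and $w^{(n)}\to w$. Let $F_i$ be the span of the first $i$ columns of $U$, and let $J_k=\{i_1<\dots<i_{q_k}\}$ be the sets defined by this flag. A subscript $J_k$ on a matrix selects the columns in $J_k$.

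The space $V_k$ has a basis whose $l$th vector lies in $F_{i_l}\setminus F_{i_l-1}$. In that basis, $U_{J_k}^TB_k$ is triangular with nonzero diagonal. Hence
\[
d_{k,n}=\det\{(U_n)_{J_k}^TB_k\}^2
\]
has a positive limit along the subsequence. Keeping one term of the Cauchy--Binet expansion gives
\[
\varphi_k(N_n)^{q_k}=\det(B_k^TN_nB_k)\ \ge\ d_{k,n}\prod_{i\in J_k}\lambda_i(N_n)=d_{k,n}\prod_{i\in J_k}\big(w_i^{(n)}\big)^{-n}.
\]
Combine this with \eqref{growth}, take $n$th roots, and pass to the limit. We obtain $\prod_{i\in J_k}w_i\ge(m_k/q_k)^{q_k}$, which is \eqref{flagcond}. Some $V_k$ is not contained in $F_{q-1}$, so $q\in J_k$ for that $k$, and $w_q>0$. Finally, scale $w$ up to have sum one.\qed

\section{Proof of Corollary \ref{cor}}

For Part 1, take the design space on which $z$ ranges over the coordinate vectors. A design with weights $w$ has efficiency $q_k(\prod_{i\in A_k}w_i)^{1/q_k}$ in model $k$, which proves necessity. Conversely, order the coordinates by decreasing $w_i$ and use the coordinate flag. Then $J_k=A_k$, and Theorem~\ref{th:flag} applies. Taking logarithms gives the formula for $C$.

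For Part 2, a change of basis makes $A_k=\{1,\dots,q_k\}$. By \eqref{tprop}, $\tau_k$ is the geometric mean of $t_i$ over the block $q_{k-1}<i\le q_k$, so the $\tau_k$ decrease. Let $a_i=m\tau_k$ on that block. Part 1 says that the common target $m$ is universally feasible if and only if some probability vector $w$ has $\prod_{i\le q_k}w_i\ge\prod_{i\le q_k}a_i$ for all $k$.

If $\sum_ia_i\le1$, a multiple of $a$ will do. Conversely, given such a $w$, replace its entries by their geometric mean on each block. This does not increase the sum. The partial sums of $\log(w_i/a_i)$ are now linear on each block and nonnegative at its ends. Lemma~\ref{lem:abel} gives $\sum_ia_i\le1$. The comparison with $T_q$ is the arithmetic--geometric mean inequality on each block.

For Part 3, write $J_k=\{j_k\}$, so that \eqref{flagcond} reads $w_{j_k}\ge m_k$. Among linearly independent vectors $c_k$, the $l$th smallest value of $j_k$ is at least $l$. Their targets therefore sum to at most $\sum_lw_l=1$.

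Conversely, scan the $c_k$ in order of decreasing $m_k$, and keep each vector that is outside the span of those already kept. This gives a basis $c_{k_1},\dots,c_{k_q}$. Put $F_i=\operatorname{span}(c_{k_1},\dots,c_{k_i})$ and $w_i=m_{k_i}$. Then $\sum_iw_i\le1$ by assumption. Each $c_k$ lies in the span of kept vectors with targets at least $m_k$, so $w_{j_k}\ge m_k$. Scale $w$ up to have sum one.\qed

\section{Proof of Theorem \ref{th:psi}}\label{app:psi}

The function $\Psi$ is upper semicontinuous on $\cM$ and finite somewhere, so it attains its maximum at a positive definite matrix. For $A\succ0$ with ordered orthonormal eigenvectors $u_i$, define
\[
R(A,M)=\sum_it_i\frac{\lambda_i(M)}{\lambda_i(A)},\qquad Y_A=\sum_i\frac{t_i}{\lambda_i(A)}u_iu_i^T.
\]
The numbers $t_i/\lambda_i(A)$ decrease in $i$, and $\tr(Y_AA)=T_q$. From $\log x\le x-1$ and \eqref{trace}, for every $M\succeq0$,
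\begin{equation}\label{super}
\Psi(M)-\Psi(A)\ \le\ R(A,M)-T_q\ \le\ \tr\{Y_A(M-A)\}.
\end{equation}
So $\Psi$ has a supergradient at every $A\succ0$ and is concave. The first inequality also shows that \eqref{equiv} implies optimality.

Conversely, let $M^*$ be a maximizer and let $M\in\cM$. Put $A=(1-\varepsilon)M^*+\varepsilon M$ with $0<\varepsilon<1$. By \eqref{super},
\[
0\le\Psi(M^*)-\Psi(A)\le\tr\{Y_A(M^*-A)\}=\frac{\varepsilon}{1-\varepsilon}\tr\{Y_A(A-M)\}.
\]
Hence $R(A,M)\le\tr(Y_AM)\le T_q$. Letting $\varepsilon\to0$ gives \eqref{equiv}.

Next, for any $A\succ0$ and $M\succeq0$, keep the first $k$ terms of $R(A,M)$. The arithmetic--geometric mean inequality and \eqref{tprop} give
\[
R(A,M)\ \ge\ k\Big(\prod_{i\le k}t_i\frac{\lambda_i(M)}{\lambda_i(A)}\Big)^{1/k}=\Big(\prod_{i\le k}\frac{\lambda_i(M)}{\lambda_i(A)}\Big)^{1/k}.
\]
With $A=M^*$, this is \eqref{logmaj}. Lemma~\ref{lem:kiefer} then gives $\phi_p(M)\le T_q\phi_p(M^*)$ for $p\le0$, the case of singular $M$ being trivial. The same argument proves \eqref{cert}, since $R(A,M)\le\max_xz(x)^TY_Az(x)$ for the information matrix $M$ of any design on $S$.

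Finally, let $(M,x)$ be feasible in \eqref{cvx}. Then $M\succ0$, and summation by parts gives
\[
\sum_it_i\log x_i-\Psi(M)\le\sum_i\frac{t_i}{\lambda_i(M)}\{x_i-\lambda_i(M)\}\le0.
\]
Equality holds at $x_i=\lambda_i(M)$, so \eqref{cvx} maximizes $\Psi$.\qed

\section{Proof of Theorem \ref{th:sharp}}

By Lemma~\ref{lem:polar} and Theorem~\ref{th:ell}, $m_q(I)=m_q(\{p^*:p\in I\})$. The map $p\mapsto p^*$ exchanges $[0,1]$ and $[-\infty,0]$ and fixes $0$. In Parts 1 and 3 we may therefore assume that $I\subseteq[-\infty,0]$. The lower bound in Part 1 is then Theorem~\ref{th:psi}.

\medskip\noindent\emph{Step 1: the lower bound in Part 2.} Put $\bar t_i=\max(t_i,t_{q+1-i})$, so that
\[
\bar T=\sum_i\bar t_i=T_{\lceil q/2\rceil}+T_{\lfloor q/2\rfloor}.
\]
By Theorem~\ref{th:ell} it suffices to consider $\cM=\cE(Y)$. By orthogonal invariance we may take $Y=\diag(y_1,\dots,y_q)$ with $y_1\ge\dots\ge y_q>0$. For $k=0,\dots,q$, define
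\[
P(k)=\sum_{i\le k}\log(\bar t_i/y_i),
\]
and let $L$ be the greatest convex minorant of $P$ on $\{0,\dots,q\}$. It agrees with $P$ at $0$ and $q$, and it is linear between consecutive points of agreement. Set $x_i=\exp\{L(i)-L(i-1)\}$ and $A=\diag(x_1,\dots,x_q)$. Then $x_1\le\dots\le x_q$.

Let $a<b$ be consecutive points of agreement. For $a<i\le b$ the $x_i$ are equal, so $y_ix_i$ is nonincreasing. Since $L(a)=P(a)$ and $L\le P$,
\[
\prod_{a<i\le k}y_ix_i\le\prod_{a<i\le k}\bar t_i,\qquad a<k\le b.
\]
Applying Lemma~\ref{lem:abel} on each such block gives $\tr(YA)\le\bar T$. Thus $A/\bar T\in\cE(Y)$.

Now let $M\in\cE(Y)$ be positive definite, and write $\mu_i=\lambda_i(M)$. By \eqref{trace}, $\sum_iy_i\mu_i\le1$. So the product of any $k$ of the numbers $y_i\mu_i$ is at most $k^{-k}=t_1\cdots t_k$. Taking the first $k$ and the last $k$ indices gives
\[
\sum_{i\le k}\log\mu_i\le P(k),\qquad\sum_{i>q-k}\log\mu_i\le P(q)-P(q-k)\le L(q)-L(q-k).
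\]
The first sum is a convex function of $k$ that vanishes at $0$, so it is at most $L(k)$. Both hypotheses of Lemma~\ref{lem:kiefer} therefore hold, and $\phi_p(M)\le\phi_p(A)$ for all $p\in[-\infty,1]$. By \eqref{ellopt}, $A/\bar T$ has efficiency at least $1/\bar T$ for every such $p$.

\medskip\noindent\emph{Step 2: a family of finite problems.} Given $y_1,\dots,y_q>0$, let $z$ range over the vectors $y_i^{-1/2}e_i$, where $e_i$ is the $i$th coordinate vector. This describes $q$ treatments with variances $y_i$. A design with weights $w$ has information matrix $M(w)=\diag(w_i/y_i)$. Define
\[
\pi_i(s)=y_i^s\Big/\sum_jy_j^s.
\]
For finite $p\notin\{0,1\}$ and $\pi=\pi(p^*)$, the number $y_i^{-p}$ is proportional to $\pi_i^{1-p}$. Comparing $w$ with the design $\pi$ gives
\begin{equation}\label{oneway}
\Eff_p(M(w))\le\frac{\phi_p(M(w))}{\phi_p(M(\pi))}=\Big(\sum_i\pi_i^{1-p}w_i^p\Big)^{1/p}.
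\end{equation}

\medskip\noindent\emph{Step 3: the upper bounds in Parts 1 and 2.} Let $(\alpha,\beta)=(q,0)$ in Part 1 and $(\alpha,\beta)=(\lceil q/2\rceil,\lfloor q/2\rfloor)$ in Part 2. For a large integer $n$, choose the $y_i$ so that, for $1\le i<q$,
\[
\log\frac{y_i}{y_{i+1}}=\begin{cases}n^{2i},&i\le\alpha,\\ n^{2(q-i)},&i>\alpha.\end{cases}
\]
Consider the following $q$ pairs of an exponent $p$ and an index set $A$:
\[
\begin{aligned}
p&=-n^{1-2k},&A&=\{1,\dots,k\},&&1\le k\le\alpha;\\
p&=n^{1-2k},&A&=\{q-k+1,\dots,q\},&&1\le k\le\beta.
\end{aligned}
\]
For large $n$ all these exponents lie in $I$, and $|p|/2\le|p^*|\le2|p|$. Within $A$, consecutive values of $\log y_i$ differ by at most $n^{2k-2}$. If $k<q$, the gap between $A$ and its complement is at least $n^{2k}$; for the second kind of pair with $k=\beta$, this uses $\alpha\ge\beta$. Since $p^*$ and $p$ have opposite signs, $\pi=\pi(p^*)$ satisfies
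\begin{equation}\label{conc}
\pi_i\to1/k\quad(i\in A),\qquad\pi_i\le e^{-n/2}\quad(i\notin A).
\end{equation}

Suppose that the common target $m>0$ is universally feasible for $I$. Let $w^{(n)}$ be a design that attains it in the $n$th problem, and pass to a subsequence along which $w^{(n)}\to w$. Fix $\gamma>0$ and put $x_i=w_i+\gamma$, so that $w_i^{(n)}\le x_i$ for large $n$. By \eqref{oneway} and the monotonicity of $\phi_p$,
\[
m\le\Big(\sum_i\pi_i^{1-p}x_i^p\Big)^{1/p}.
\]
By \eqref{conc}, the terms outside $A$ contribute $O(e^{-n/4})=o(|p|)$, and $\sum_{i\in A}\pi_i=1-o(|p|)$. Expanding $(x_i/\pi_i)^p$ for $i\in A$ gives
\[
\sum_i\pi_i^{1-p}x_i^p=1+p\Big\{\frac1k\sum_{i\in A}\log(kx_i)+o(1)\Big\}.
\]
Let $n\to\infty$ and then $\gamma\to0$. We obtain
\[
\prod_{i\in A}w_i\ge(m/k)^k=\prod_{i\le k}(mt_i).
\]
Apply Lemma~\ref{lem:abel} with $a_i=mt_i$, once to $w_1,\dots,w_\alpha$ and once to $w_q,\dots,w_{q-\beta+1}$. These two groups partition the weights, so $1\ge m(T_\alpha+T_\beta)$. This completes Parts 1 and 2.

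\medskip\noindent\emph{Step 4: the lower bound in Part 3.} Let $I\subseteq[-\infty,-\delta]$, so that $p^*\in[s_0,1]$ for $p\in I$, where $s_0=\delta/(1+\delta)$. Again it suffices to consider $\cE(Y)$ with $Y=\diag(y_i)$. Direct substitution gives $\phi_p(M(\pi(p^*)))\,q\phi_{p^*}(Y)=1$, so $M(\pi(p^*))$ is $\phi_p$-optimal in $\cE(Y)$.

Following the envelope construction of Shtarkov (1987), put
\[
a_i=\max_{s_0\le s\le1}\pi_i(s),\qquad W=\sum_ia_i.
\]
The matrix $M(a/W)\in\cE(Y)$ dominates $M(\pi(p^*))/W$, so its efficiency is at least $1/W$ for every $p\in I$.

To bound $W$, let $\mu(s)$ and $\sigma(s)^2$ be the mean and variance of $\log y_i$ under $\pi(s)$. Then $\pi_i'=\pi_i(\log y_i-\mu)$, so the positive parts of the $\pi_i'$ sum to at most $\sigma/2$. The entropy of $\pi(s)$ lies in $[0,\log q]$ and has derivative $-s\sigma(s)^2$. Therefore
\[
W\le1+\frac12\int_{s_0}^1\sigma\,ds\le1+\frac12\Big(\int_{s_0}^1s\sigma^2ds\int_{s_0}^1\frac{ds}s\Big)^{1/2}\le1+\frac12\sqrt{\log q\,\log(1+1/\delta)}.
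\]

\medskip\noindent\emph{Step 5: the upper bound in Part 3.} Choose a finite closed interval $I'\subseteq I$ of positive length, and let $n=\lfloor\log_2q\rfloor$. In Step 2, label $2^n$ of the treatments by $v\in\{0,1\}^n$ and set $y_v=e^{|v|}$, where $|v|=\sum_jv_j$. Give the remaining treatments variances so small that their total mass under $\pi(p^*)$ is at most $1/3$ for all $p\in I'$.

Conditionally on the labelled treatments, $\pi(p^*)$ is the law of $n$ independent Bernoulli variables with success probability $r=e^{p^*}/(1+e^{p^*})$. By Chebyshev's inequality, the set
\[
A_r=\big\{v:\big||v|-nr\big|<\sqrt n\big\}
\]
has $\pi(p^*)$-mass at least $\frac23\cdot\frac34=\frac12$. As $p$ ranges over $I'$, $r$ covers an interval of some length $\ell>0$. Spacing the values of $r$ by $2/\sqrt n$ gives at least $\ell\sqrt n/2$ disjoint sets $A_r$. Any design $w$ gives one of them weight $w(A_r)\le2/(\ell\sqrt n)$.

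Take the corresponding $p\le-\delta$. We may assume that all $w_i>0$, since otherwise the efficiency is zero. H\"older's inequality gives $\sum_i\pi_i^{1-p}w_i^p\ge\pi(A_r)^{1-p}w(A_r)^p$. By \eqref{oneway},
\[
\Eff_p(M(w))\le w(A_r)\,\pi(A_r)^{-1-1/|p|}\le\frac{2^{2+1/\delta}}{\ell\sqrt n}.
\]
Since $n$ is of order $\log q$, the proof is complete.\qed

\end{document}
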